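\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\langle D\rangle}
\newcommand{\E}{\langle E\rangle}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aut}{\mathcal{N}}
\newcommand{\win}{\mathit{win}}
\newcommand{\Psp}{\ensuremath{\mathbf{PSPACE}}}
\newcommand{\NL}{\ensuremath{\mathbf{NLOGSPACE}}}

\title{A Short Proof of PSPACE-Completeness for the Logic of\\
Sub-Intervals under Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval temporal logic D has one modality, which ranges over the
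sub-intervals of the current interval. Bozzelli, Molinari, Montanari, Peron,
and Sala proved that, under the homogeneity assumption, its finite
satisfiability and model checking problems are \Psp-complete.

In this paper, we give a short, self-contained proof of their theorem, which
handles proper and strict sub-intervals simultaneously. The upper bound rests
on one observation: if $|\varphi|+1$ intervals with consecutive left endpoints
and a common right endpoint satisfy the same sub-formulas of $\varphi$, then
the two longest continue to do so however they are extended to the right. The
lower bound uses one formula for both problems and both semantics.
\end{abstract}

\section{Introduction}

Interval temporal logics evaluate formulas on stretches of time. The best
known of them, the logic HS of Halpern and Shoham~\cite{HS91}, is undecidable.
Over finite linear orders, so is its fragment D, which can only pass from an
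interval to one of its sub-intervals~\cite{MM14}. The picture changes under the
\emph{homogeneity assumption}, which makes a proposition letter true on an
interval exactly when it is true at each of its points. Bozzelli, Molinari,
Montanari, Peron, and Sala~\cite{BMMPS17,BMMPS22} proved that finite
satisfiability and model checking (MC) for D are then \Psp-complete, for both
the proper and the strict sub-interval relation, and that MC is \NL-complete
for formulas of fixed length. We give a simpler proof of all these statements
(Corollary~\ref{cor:main}).

As in~\cite{BMMPS22}, the decision procedure scans a model from left to right
and stores a shortened copy of the current \emph{row}, which lists the
sub-formulas true on each interval ending at the current point. The difficulty
is to justify the shortening. In~\cite{BMMPS22}, this is done by assigning
ranks to atoms, defining from the ranks an equivalence on rows with minimal
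representatives, and proving in a series of lemmas that the successor operation
preserves the equivalence. We need none of these notions. We show, by moving
the left endpoint of a witness one step, that a discarded entry will remain a
copy of its neighbour forever (Lemma~\ref{lem:merge}). The procedure may
therefore cut every run of equal entries down to length $|\varphi|$.

For hardness, \cite{BMMPS22} encodes domino tilings. Since D cannot tell left
from right, the encoding needs cell indexes and alternating tags, and
satisfiability needs a further well-formedness formula. We start instead from
an undirected problem, so that there is no direction to recover. In both halves
of our proof, the strict semantics, which is sketched or omitted
in~\cite{BMMPS22}, is covered by the same argument as the proper one.

\paragraph{Related work.}
The two elementary facts of Section~\ref{sec:logic} come from~\cite{BMMPS22},
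as do the ideas of shortening runs and of using shortened rows as the states of
an automaton. The arrangement of intervals in rows and columns is due to
Venema~\cite{Ven90}. Bozzelli, Montanari, Peron, and Sala later extended the
\Psp\ bound to D with a modality for suffixes or for prefixes~\cite{BMPS23}.
The closest antecedent of Lemma~\ref{lem:merge} is in their work on the logic
of prefixes and infixes~\cite{BMPS20,BMPS24}, where a column ``covered'' by
sufficiently many equivalent columns is shown to repeat one of them on later
rows. That argument uses an equivalence finer than equality of labels, and it
leads to an exponential-space procedure.

The problem from which we reduce is due to Gopalan, Kolaitis, Maneva, and
Papadimitriou~\cite{GKMP09}. We need only an easy case of their hardness
result, and we prove it using two known devices: treating a deterministic
computation as undirected~\cite{LP82}, and rewriting two stored configurations
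in turn (see, e.g., \cite{HO24}). Apart from the usual propositional encoding
of Turing machines, the only results we use without proof are
$\mathbf{NPSPACE}=\Psp$ and the \NL-completeness of directed
reachability~\cite{Sav70}, and the closure of \NL\ under
complement~\cite{Imm88,Sze88}.

\paragraph{Organization of the paper.}
Section~\ref{sec:logic} recalls the logic. Sections~\ref{sec:sat}
and~\ref{sec:mc} prove the upper bounds for satisfiability and MC, and
Section~\ref{sec:hard} proves the lower bounds. The conclusions record an
extension of the argument.

\section{The logic D over finite homogeneous models}\label{sec:logic}

The formulas of D over a finite set $\AP$ of proposition letters are given by
\[
\varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid \D\varphi
\qquad (p\in\AP).
\]
We use the usual Boolean abbreviations and write $[D]\varphi$ for
$\neg\D\neg\varphi$. The length $|\varphi|$ is the number of sub-formulas
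of~$\varphi$.

An interval $[x',y']$ is a \emph{proper} sub-interval of $[x,y]$ if
$[x',y']\subsetneq[x,y]$, and a \emph{strict} one if $x<x'\le y'<y$. Throughout
the paper, $\prec$ denotes either one of these two relations, and every
statement holds for both choices.

A homogeneous model over a finite linear order is determined by the
proposition letters true at its points. We therefore identify it with a
non-empty word $w=w[1]\cdots w[|w|]$ over the alphabet $2^{\AP}$. On an
interval $I=[x,y]$ of $w$, where $1\le x\le y\le|w|$, the Boolean connectives
have their usual meaning, and
\begin{itemize}
\item $I\models p$ if $p\in w[z]$ for all $z\in I$;
\item $I\models\D\psi$ if $J\models\psi$ for some $J\prec I$, called a
\emph{witness}.
\end{itemize}
We write $w\models\varphi$ if $[1,|w|]\models\varphi$. Truth on $[x,y]$ depends
only on the factor $w[x]\cdots w[y]$. Hence $\varphi$ is \emph{satisfiable},
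that is, true on some interval of some model, if and only if $w\models\varphi$
for some word~$w$.

\subsection{Types, rows, and columns}

Fix a formula $\varphi$, and let $n=|\varphi|$. Given a word $w$, the
\emph{type} $\tau(x,y)$ is the set of sub-formulas of $\varphi$ that hold on
$[x,y]$. By convention, $\tau(y+1,y)=\emptyset$. We call
$\tau(1,y),\dots,\tau(y,y)$ \emph{row}~$y$, and
$\tau(x,x),\dots,\tau(x,|w|)$ \emph{column}~$x$. A type is determined, by
Boolean evaluation, by its members of the forms $p$ and $\D\psi$.

\begin{lem}\label{lem:mono}
If $\D\psi$ or $\neg p$ holds on an interval, then it holds on every interval
containing it. Consequently, the type changes at most $n$ times along a row.
\end{lem}
\begin{proof}
A witness for $\D\psi$, or a point where $p$ fails, also serves for any larger
interval. Thus each sub-formula $\D\psi$ or $p$ changes its truth value at most
once along a row.
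\end{proof}

\begin{lem}\label{lem:local}
The type $\tau(y,y)$ is computable in polynomial time from $\varphi$ and
$w[y]$. Moreover, there is a function $F$, independent of $w$ and computable in
time polynomial in $n$, such that
\[
\tau(x,y+1)=F\bigl(\tau(x,y),\,\tau(x+1,y+1),\,\tau(x+1,y)\bigr)
\qquad(1\le x\le y<|w|).
\]
\end{lem}
\begin{proof}
The interval $[y,y]$ satisfies no formula $\D\psi$, which gives the first
claim. For the second, put $p$ in $F(A,B,C)$ if $p\in A\cap B$. Put $\D\psi$ in
$F(A,B,C)$ if
\[
\D\psi\in A\cup B\quad\text{or}\quad
\begin{cases}
\psi\in A\cup B&\text{(proper semantics),}\\
\psi\in C&\text{(strict semantics).}
\end{cases}
\]
Then evaluate the Boolean connectives. This is correct because
$J\prec[x,y+1]$ holds exactly when $J\prec[x,y]$, or $J\prec[x+1,y+1]$, or $J$
is one of these two intervals (proper semantics), or $J=[x+1,y]$ (strict
semantics).
\end{proof}

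\section{Satisfiability over finite linear orders}\label{sec:sat}

By Lemma~\ref{lem:local}, each row can be computed from the previous row and
the next symbol. Rows grow without bound, but by Lemma~\ref{lem:mono} each
consists of at most $n+1$ runs of equal types. We show that it is enough to
keep $n$ entries of each run.

\subsection{Merging columns}

Two neighbouring columns that agree on one row may disagree later. For
instance, under the strict semantics, $\D\top$ does not separate the lengths
$1$ and $2$, but it separates the lengths $2$ and $3$. This cannot happen at
the start of a long run.

\begin{lem}\label{lem:merge}
Suppose that $x+n\le y$ and $\tau(x,y)=\tau(x+1,y)=\dots=\tau(x+n,y)$. Then
$\tau(x,z)=\tau(x+1,z)$ for every point $z\ge y$.
\end{lem}
\begin{proof}
We prove, by induction on the sub-formula $\psi$ of $\varphi$, that
\[
[s,z]\models\psi\iff[s+1,z]\models\psi
\qquad\text{whenever } x\le s\le x+n-|\psi| \text{ and } z\ge y.
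\]
The lemma is the case $s=x$. Note that $\tau(s,y)=\tau(s+1,y)$ for every
such~$s$.

A proposition letter holds on $[s,z]$ if and only if it holds on $[s,y]$ and on
$[y,z]$, and likewise with $s+1$ in place of $s$. This settles the base case.
The Boolean cases are immediate.

Let $\psi=\D\chi$. The implication from right to left is given by
Lemma~\ref{lem:mono}. For the converse, let $[i,j]\prec[s,z]$ satisfy $\chi$.
\begin{enumerate}
\item If $j<y$, then $[i,j]\prec[s,y]$. Hence
$\psi\in\tau(s,y)=\tau(s+1,y)$, and $[s+1,z]\models\psi$ by
Lemma~\ref{lem:mono}.
\item If $i>s+1$, then $[i,j]$ is also a witness for $[s+1,z]$.
\item Otherwise, $j\ge y$ and $x\le i\le s+1\le x+n-|\chi|$, so
$[i+1,j]\models\chi$ by the induction hypothesis. Both left endpoints have
moved by one, and thus $[i+1,j]\prec[s+1,z]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The satisfiability checking procedure}

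\begin{defi}\label{def:aut}
The states of the deterministic automaton $\Aut_\varphi$ are lists of sets of
sub-formulas of $\varphi$. The initial state is the empty list, and a list is
accepting if it has a first entry and this entry contains $\varphi$. On reading
$a\in2^{\AP}$ in state $(A_1,\dots,A_m)$, the automaton performs two steps.
\begin{description}
\item[Update.] Let $A_{m+1}=\emptyset$, and let $B_{m+1}$ be the type of the
one-symbol word $a$. For $i=m,\dots,1$, let $B_i=F(A_i,B_{i+1},A_{i+1})$. The
new list is $(B_1,\dots,B_{m+1})$.
\item[Contraction.] While the list has $n+1$ consecutive equal entries, delete
one of them.
\end{description}
\end{defi}

\begin{prop}\label{prop:aut}
$\Aut_\varphi$ accepts exactly the words that satisfy $\varphi$, and each of
its reachable states has at most $n(n+1)$ entries.
\end{prop}
\begin{proof}
Fix a word $w$. Say that a list $(A_1,\dots,A_m)$ \emph{represents row $y$} if
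$\{1,\dots,y\}$ can be cut into consecutive non-empty blocks $X_1,\dots,X_m$
such that, for every $i$,
\[
\tau(x,y)=A_i\quad\text{and}\quad\tau(x,z)=\tau(x',z)
\qquad\text{for all } x,x'\in X_i \text{ and all points } z\ge y.
\]
We claim that the state reached after $y$ symbols represents row $y$. This is
trivial for $y=0$, and we check the two steps of a transition.

\emph{The update turns a list representing row $y$ into one representing row
$y+1$.} Add the block $X_{m+1}=\{y+1\}$, for which $B_{m+1}$ is correct. For
$i=m,\dots,1$, let $x=\max X_i$. Since $x+1\in X_{i+1}$, we have
$A_{i+1}=\tau(x+1,y)$ and, by downward induction, $B_{i+1}=\tau(x+1,y+1)$.
Lemma~\ref{lem:local} gives $B_i=\tau(x,y+1)$, and all columns of $X_i$ share
this value.

\emph{A deletion preserves the property of representing a row $y$.} Suppose
that $A_i=\dots=A_{i+n}$, and let $x=\max X_i$. The points $x,\dots,x+n$ lie in
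$X_i\cup\dots\cup X_{i+n}$. By Lemma~\ref{lem:merge}, columns $x$ and $x+1$
agree from row $y$ on, so we may merge $X_i$ with $X_{i+1}$.

This proves the claim. The state reached on $w$ thus begins with
$\tau(1,|w|)$, so it is accepting if and only if $w\models\varphi$. It is also
a subsequence of a row, so it has at most $n+1$ runs by Lemma~\ref{lem:mono}.
After contraction, each run has at most $n$ entries.
\end{proof}

\begin{thm}\label{thm:sat}
Under homogeneity, satisfiability for \textup{D} over finite linear orders is
in \Psp.
\end{thm}
\begin{proof}
Guess a word one symbol at a time, keeping only the current state of
$\Aut_\varphi$, and accept on reaching an accepting state. A state takes
$O(n^3)$ bits, and a transition takes polynomial time. The result follows from
$\mathbf{NPSPACE}=\Psp$.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:mono}, a reachable state is determined by its length and by
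the number of its entries that contain each sub-formula $p$ or $\D\psi$. Hence
there are at most $(n^2+n+1)^{n+1}=2^{O(n\log n)}$ reachable states. The bound
given in~\cite{BMMPS22} is $2^{O(n^2)}$.
\end{rem}

\section{Model checking over Kripke structures}\label{sec:mc}

A \emph{finite Kripke structure} $\K$ is a finite directed graph with an
initial vertex, in which every vertex has a successor and carries a label from
$2^{\AP}$. An \emph{initial trace} is the word of labels along a non-empty
finite path from the initial vertex. Given $\K$ and $\varphi$, the MC problem
asks whether $\K\models\varphi$, that is, whether all initial traces of $\K$
satisfy~$\varphi$.

\begin{thm}\label{thm:mc}
Under homogeneity, MC for \textup{D} is in \Psp. For formulas of fixed length,
it is in \NL.
\end{thm}
\begin{proof}
To verify that $\K\not\models\varphi$, guess a path from the initial vertex one
vertex at a time, feed its labels to $\Aut_{\neg\varphi}$, and accept on
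reaching an accepting state. This takes space logarithmic in the size of $\K$
plus polynomial in $|\varphi|$. Both $\mathbf{NPSPACE}=\Psp$ and \NL\ are
closed under complement.
\end{proof}

\section{Hardness of model checking and satisfiability}\label{sec:hard}

We now turn to the matching lower bounds.

\begin{thm}\label{thm:hard}
Under homogeneity, MC and finite satisfiability for \textup{D} are \Psp-hard.
\end{thm}

For the fixed formula $p$, MC is \NL-hard. Indeed, given a directed graph with
vertices $s$ and $t$, add a loop at every vertex, make $s$ initial, and label
$t$ by $\emptyset$ and all other vertices by $\{p\}$. The resulting structure
satisfies $p$ if and only if $t$ is unreachable from $s$. Together with
Theorems~\ref{thm:sat}, \ref{thm:mc}, and~\ref{thm:hard}, this gives the
theorem of~\cite{BMMPS22} in full.

\begin{cor}\label{cor:main}
Under homogeneity, and for both the proper and the strict sub-interval
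relation, satisfiability for \textup{D} over finite linear orders and MC for
\textup{D} over finite Kripke structures are \Psp-complete. For formulas of
fixed length, MC is \NL-complete.
\end{cor}

It remains to prove Theorem~\ref{thm:hard}.

\subsection{Connectivity of Boolean solutions}

Let $\theta$ be a propositional formula over $\AP=\{p_1,\dots,p_k\}$, with
$k\ge3$. We view its solutions as subsets of $\AP$. Two solutions are
\emph{adjacent} if they differ in at most one element, and \emph{connected} if
a sequence of solutions, each adjacent to the next, leads from one to the
other. The following lemma holds even for 3-CNF formulas~\cite{GKMP09}. For
unrestricted formulas it has a short proof.

\begin{lem}\label{lem:conn}
Given $\theta$ and two of its solutions $S$ and $T$, it is \Psp-hard to decide
whether $S$ and $T$ are connected.
\end{lem}
\begin{proof}
Consider a deterministic polynomial-space Turing machine on a given input. We
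may assume that it has a unique accepting configuration, which has no
successor. Encode a configuration by one bit for each tape cell and each
possible content of that cell, including head and state information. All codes
have the same number of ones, so no two differ in exactly one bit.

The variables of $\theta$ form two registers $X$ and $Y$, each as long as a
code, and a \emph{lock} bit for each register. The formula $\theta$,
constructible in polynomial time, says that
\begin{itemize}
\item at least one register is locked, and every locked register holds a
configuration;
\item if both are locked, then $Y$ equals $X$ or is the successor of $X$.
\end{itemize}
In $S$, both registers are locked and hold the initial configuration. In $T$,
both are locked and hold the accepting one.

If the machine accepts, then $S$ and $T$ are connected: to simulate a step,
unlock $Y$, rewrite it bit by bit, lock it, and then do the same with $X$.

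Conversely, call a configuration \emph{good} if the machine accepts from it. By
determinism, if one locked configuration of a solution is good, then all are.
Moreover, adjacent solutions share a locked configuration. Indeed, if they
differ in a register or in its lock, then this register is unlocked in at least
one of them, so the other register is locked, and it is unchanged. Thus, if $S$
and $T$ are connected, goodness propagates from $T$ to $S$, and the machine
accepts.
\end{proof}

\subsection{One reduction for both problems}

We represent an assignment by the set of proposition letters that occur in a
sliding window. The \emph{core} of an interval $I$ is the set of points $z$
with $[z,z]\prec I$. If $I$ is not a singleton, its core is $I$ itself under
the proper semantics, and $I$ without its endpoints under the strict one. The
\emph{content} of $I$ is the union of the symbols $w[z]$ over its core. By
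homogeneity, $I\models\D p$ if and only if $p$ belongs to the content of $I$.

For a propositional formula $\alpha$, let $\alpha^*$ be obtained by replacing
each $p_i$ with $\D p_i$. Then $I\models\alpha^*$ if and only if the content of
$I$ satisfies $\alpha$. A \emph{window} is an interval that satisfies
\[
\win:=\D^k\top\wedge\neg\D^{k+2}\top .
\]
The windows are the intervals with $k+1$ or $k+2$ points under the proper
semantics, and those with $2k+1$ to $2k+4$ points under the strict one. In both
cases, a window has at most $4k-2$ points, and its core consists of at least
$k$ consecutive points.

Let $\sigma_S$ and $\sigma_T$ be the conjunctions of literals whose only
solutions are $S$ and $T$, respectively, and define
\[
\Phi:=\neg\win\;\wedge\bigwedge_{i<j}\neg\D(p_i\wedge p_j)
\;\wedge\;[D](\win\to\theta^*)
\;\wedge\;\D(\win\wedge\sigma_S^*)
\;\wedge\;\D(\win\wedge\sigma_T^*).
\]
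Let $\K$ have the vertices $\emptyset,\{p_1\},\dots,\{p_k\}$, each labelled by
itself, all possible edges including loops, and the initial vertex
$S\cap\{p_1\}$. Both $\Phi$ and $\K$ are constructible in polynomial time, so
Theorem~\ref{thm:hard} follows from Lemma~\ref{lem:conn}, the next proposition,
and the closure of \Psp\ under complement.

\begin{prop}
The following are equivalent: \textup{(a)}~$S$ and $T$ are connected;
\textup{(b)}~$\K\not\models\neg\Phi$; \textup{(c)}~$\Phi$ is satisfiable.
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Let $S=S_0,\dots,S_r=T$ be solutions, each adjacent to the
next. Consider the initial trace
\[
w=u_0u_1\cdots u_r,\qquad\text{where }
u_j=\bigl((S_j\cap\{p_1\})\cdots(S_j\cap\{p_k\})\bigr)^4 .
\]
Each $u_j$ has length $4k$ and each symbol has at most one element, so $w$
satisfies the first two conjuncts of $\Phi$. The core of a window meets every
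residue class modulo $k$. Hence a window inside $u_j$ has content $S_j$. Any
other window lies inside some $u_ju_{j+1}$, and its content lies between
$S_j\cap S_{j+1}$ and $S_j\cup S_{j+1}$, so it equals $S_j$ or $S_{j+1}$. This
gives the third conjunct. Finally, each $u_j$ contains a window that avoids its
first and last points. Taking $j=0$ and $j=r$ gives the last two conjuncts.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Let $w\models\Phi$, and let $R$ be the core of $[1,|w|]$.
Since $[1,|w|]$ is not a window, the windows $J\prec[1,|w|]$ are exactly the
windows contained in $R$. By the last three conjuncts, their contents are
solutions of $\theta$, and $S$ and $T$ are among them. We can pass from any of
these windows to any other through windows contained in $R$, adding or removing
one endpoint at a time: shrink to the least window length, slide by alternately
growing at one end and shrinking at the other, and grow again. Each move
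changes the core by one point of $R$. By the second conjunct, this point
carries at most one proposition letter. Successive contents are therefore
adjacent, and $S$ and $T$ are connected.
\end{proof}

\section{Conclusions}

We have derived the complexity of D under homogeneity from two observations.
The first column of a long run copies its neighbour forever, which gives the
upper bounds. The content of a sliding window can be made to change one element
at a time, which gives \Psp-hardness.

The upper bounds extend to the modality $\E$, where $[x,y]\models\E\psi$ if
$[x',y]\models\psi$ for some $x<x'\le y$. Such a formula is preserved when an
interval is extended to the left, so it changes its truth value at most once
along a row. In Lemma~\ref{lem:local}, we put $\E\psi$ in $F(A,B,C)$ if $B$
contains $\psi$ or $\E\psi$. In Lemma~\ref{lem:merge}, a witness for $\E\chi$
ends at $z\ge y$, so cases~2 and~3 apply with ``proper suffix'' in place of
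$\prec$. Nothing else changes, and we recover the \Psp\ upper bounds
of~\cite{BMPS23} for the logic of sub-intervals and suffixes.

\end{document}
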